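# A short proof that the smooth Loewner and Carathéodory conjectures are false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alpöge–Smith and Ando–Umehara: smooth surfaces can have isolated umbilics of every index $1+k/2$, and a smooth strictly convex closed surface can have exactly one umbilic. All our examples come from one positive function $f=e^{\varepsilon G}$ on the plane. The local examples are the graphs of $f(z^{-k/2})$. The closed surface is the inversion of the graph of $1+tf$.

## 1. Introduction

An *umbilic* of a surface is a point where the principal curvatures agree. The *index* of an isolated umbilic is the total turning of a principal line field along a small positively oriented circle around it, divided by $2\pi$. Loewner's conjecture says that this index is at most $1$. Carathéodory's conjecture says that a closed convex surface has at least two umbilics. Both fail for $C^\infty$ surfaces.

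**Theorem.** *Let $k\ge1$ be an integer.*

**(a)** *There is a $C^\infty$ function $u_k:\mathbb R^2\to\mathbb R$, flat at the origin, whose Hessian has distinct eigenvalues on a punctured disc about the origin, and whose Hessian eigenline fields have index $1+k/2$ at the origin.*

**(b)** *Near the origin, the graph of $u_k$ is a non-analytic $C^\infty$ surface with an isolated umbilic of index $1+k/2$. This holds both in Euclidean space $\mathbb R^3$ and in Lorentz–Minkowski space $\mathbb L^3$, where the graph is space-like.*

**(c)** *There is a $C^\infty$ embedded, strictly convex closed surface of positive curvature in $\mathbb R^3$ with exactly one umbilic. This umbilic has index $2$. The surface is not analytic, and it can be taken arbitrarily $C^\infty$-close to a round sphere.*

Here *flat* means that the function and all its derivatives vanish, and $\mathbb L^3$ has the metric $dx_1^2+dx_2^2-dx_3^2$.

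### Previous results

The positive results for analytic surfaces go back to Hamburger [7]. Bates [5] and Ghomi–Howard [6] inverted umbilic-free graphs to obtain closed surfaces that are smooth and umbilic-free away from one non-smooth point. Ando, Fujiyama and Umehara [2] found $C^1$ examples of arbitrarily large index.

Smooth counterexamples were announced in August 2026 by Alpöge [1], who credits John-Paul Smith. The simplest complete proof I know of is that of Ando and Umehara [3]. The theorem above contains the existence statements of their Theorems 1.3 and 2.2 and Corollaries 1.7 and 1.8, with different explicit examples.

Their proof starts from a doubly periodic "seed" whose trace-free Hessian is nowhere zero. They multiply it by one damping factor for the local result and by another for the global result, with separate estimates for each. They pass from functions to surfaces through support functions, the spherical Hessian in stereographic coordinates, and Bonnet's formula. For $\mathbb L^3$ they use the space-like Ribaucour correspondence of [4].

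### What is new

The failure of the conjectures is due to the authors above. The contribution here is a simpler proof, which rests on two changes.

1. **We exponentiate an unbounded seed.** Adding functions of one variable makes the seed $G$ tend to $-\infty$ without changing $G_{xy}$. Then $f=e^{\varepsilon G}$ decays exponentially, and the identity
$$f_{ww}/f=\varepsilon\,(G_{ww}+\varepsilon G_w^2)$$
replaces both damping arguments. The same $f$ serves for every $k$ and for the closed surface. Since $f_{ww}/f$ avoids a ray, the index can be read off directly.

2. **We use ordinary graphs.** One pointwise inequality (Lemma 2) handles the Hessian, the Euclidean shape operator and the Lorentzian shape operator together. Support functions, Bonnet's formula and the Ribaucour correspondence are not needed. This also gives the extra conclusion in (b) that the graph of $u_k$ itself works in both geometries.

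The following ideas are borrowed. The form of the periodic part of the seed (a trigonometric product plus functions of one variable) and the substitution $w=z^{-k/2}$ come from [1, 3]. Testing $G_{xx}-G_{yy}$ along the zero set of $G_{xy}$ follows [3, Lemma 1.1]. Inverting a graph follows [5, 6].

We use no result of those papers. We do use two classical theorems [8]:

- **Hadamard.** A closed connected surface of positive Gaussian curvature in $\mathbb R^3$ bounds a strictly convex body.
- **Poincaré–Hopf.** The indices of a line field on $S^2$ with finitely many singularities add up to $2$.

### Notation

For a real function $u$ of $z=x+iy$, write
$$2u_z=u_x-iu_y,\qquad 4u_{zz}=u_{xx}-u_{yy}-2iu_{xy}.$$
Thus $\operatorname{Hess}u$ has distinct eigenvalues exactly where $u_{zz}\ne0$. At such a point its eigenlines make the angles
$$-\tfrac12\arg u_{zz}\pmod{\pi/2}\tag{1}$$
with the $x$-axis. We write $N=(-\infty,0]\subset\mathbb C$. The letter $C$ denotes constants that may change from line to line.

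## 2. The function $f$

**Lemma 1.** *There are a smooth positive function $f$ on $\mathbb C$ with $f(-w)=f(w)$, and constants $c,\varepsilon>0$, such that:*

**(i)** *$f(w)\le Ce^{-\varepsilon|w|}$, and $\partial^\alpha f/f$ is bounded for every partial derivative $\partial^\alpha$;*

**(ii)** *$\operatorname{dist}(f_{ww}/f,\,N)\ge c$ everywhere.*

*Proof.* Take any smooth, even, $\pi$-periodic function $a$ with $a''\ge-3$ and $a''(0)>5$. For example,
$$a(x)=-\cos2x-\tfrac18\cos4x,\qquad a''(x)=(1+2\cos2x)^2-3.\tag{2}$$
By continuity and periodicity, there is $\eta>0$ such that $a''(x)\ge5$ whenever $|\sin x|\le\eta$. For $w=x+iy$ put
$$G(w)=\cos x\cos y+a(x)-a(y)-\log\cosh x-\log\cosh y,
\qquad f=e^{\varepsilon G}.$$

The function $G$ is even and satisfies $G\le C-|w|$. Each of its derivatives of positive order is bounded, because the derivatives of $\log\cosh$ are polynomials in $\tanh$. This gives (i) for every $\varepsilon>0$.

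Since $0<(\log\cosh)''\le1$, we have
$$G_{xx}-G_{yy}\ge a''(x)+a''(y)-1,\qquad G_{xy}=\sin x\sin y .$$
If $|\sin x|\le\eta$ or $|\sin y|\le\eta$, then $\operatorname{Re}(4G_{ww})\ge5-3-1=1$. Otherwise $|\operatorname{Im}(4G_{ww})|\ge2\eta^2$. So $G_{ww}$ stays a fixed positive distance from $N$. Finally,
$$f_{ww}/f=\varepsilon\,(G_{ww}+\varepsilon G_w^2),$$
and $G_w$ is bounded. Hence (ii) holds for any sufficiently small $\varepsilon>0$. ∎

*Remark.* For the choice (2) one may take $\varepsilon=10^{-3}$. Indeed, $a''=(3-4\sin^2x)^2-3$ allows $\eta=1/5$, so $\operatorname{dist}(4G_{ww},N)\ge0.08$. Also $|G_x|,|G_y|\le9/2$, so $|4\varepsilon G_w^2|\le0.041$.

From now on $f$ is fixed as in Lemma 1.

## 3. Umbilics of graphs

Let $u$ be a smooth real function with $|\nabla u|<1$. For $-1\le s\le1$ put
$$g_s=I+s\,\nabla u\,(\nabla u)^{T},\qquad S_s=g_s^{-1}\operatorname{Hess}u .$$
The matrix $g_s$ is positive definite, and $S_0$ is the Hessian.

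The graph of $u$ in $\mathbb R^3$ (for $s=1$) or in $\mathbb L^3$ (for $s=-1$) has first fundamental form $g_s$ and second fundamental form $\pm\operatorname{Hess}u/\sqrt{1+s|\nabla u|^2}$. So $S_1$ and $S_{-1}$ are its two shape operators, up to nonzero scalar factors.

**Lemma 2.** *At a point where*
$$|\nabla u|<1\quad\text{and}\quad|u_{zz}|>|u_z|^2\,|\Delta u|,\tag{3}$$
*the matrix $S_s$ has two distinct real eigenvalues for every $s\in[-1,1]$.*

*Proof.* The matrix $S_s$ is self-adjoint with respect to $g_s$. So if the conclusion fails, then $\operatorname{Hess}u=\lambda g_s$ for some real $\lambda$. The trace and the trace-free part of this equation are
$$\Delta u=\lambda\,(2+s|\nabla u|^2),\qquad u_{zz}=\lambda s\,u_z^2 .$$
The first gives $|\lambda|\le|\Delta u|$, and then the second contradicts (3). ∎

## 4. Proof of (a) and (b)

Let $w=z^{-k/2}$, and define $u=u_k$ by
$$u(z)=f(z^{-k/2})\quad(z\neq0),\qquad u(0)=0 .$$
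Since $f$ is even, the choice of square root does not matter.

By the chain rule and Lemma 1(i), each partial derivative of $u$ is
$$O\bigl(|z|^{-m}\exp(-\varepsilon|z|^{-k/2})\bigr)\qquad(z\to0)$$
for some $m$. It therefore tends to zero faster than every power of $|z|$. Hence $u$ is smooth and flat at $0$. As $u>0$ elsewhere, neither $u$ nor its graph is analytic at $0$.

**The Hessian.** Locally $w$ is holomorphic in $z$, so $u_z=w'f_w$ and $u_{zz}=(w')^2f_{ww}+w''f_w$. Here $(w')^2=\frac{k^2}{4}z^{-k-2}$ and $w''/(w')^2=\frac{k+2}{kw}$. Therefore
$$u_{zz}=\frac{k^2}{4}\,z^{-k-2}\,u\,Q,
\qquad Q=\frac{f_{ww}}{f}+\frac{k+2}{kw}\,\frac{f_w}{f}.\tag{4}$$
The first equation shows that $Q$ is a single-valued continuous function of $z\ne0$.

As $z\to0$ we have $w\to\infty$, so the last term of $Q$ tends to zero by Lemma 1(i). By Lemma 1(ii), $\operatorname{dist}(Q,N)\ge c/2$ on a punctured disc. There $u_{zz}\neq0$, and $Q$ has a continuous argument with values in $(-\pi,\pi)$. By (1) and (4), the Hessian eigenlines make the angles
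$$\Bigl(1+\frac k2\Bigr)\arg z-\frac12\arg Q\pmod{\pi/2}$$
with the $x$-axis. Their index is therefore $1+k/2$. This proves (a).

**The graph.** As $z\to0$, flatness gives $\nabla u\to0$ and, by (4),
$$\frac{|u_z|^2\,|\Delta u|}{|u_{zz}|}
=\Bigl|\frac{f_w}{f}\Bigr|^2\,\frac{u\,|\Delta u|}{|Q|}\longrightarrow0 .$$
So (3) holds on a smaller punctured disc, where every $S_s$ has distinct eigenvalues by Lemma 2. At the origin $S_s=0$. Thus the origin is an isolated umbilic in both geometries.

The eigenlines of the larger and of the smaller eigenvalue of $S_s$ depend continuously on $(s,z)$, so their index does not depend on $s$. It equals $1+k/2$ at $s=0$, and hence also at $s=\pm1$. This proves (b). ∎

## 5. Proof of (c)

Let $h=1+tf$ with $t>0$. By Lemma 1,
$$|\nabla h|\le C\,tf,\qquad |h_{ww}|\ge c\,tf,\qquad |h_w|^2\,|\Delta h|\le C\,(tf)^3 .$$
Since $f$ is positive and bounded, $h$ satisfies (3) on the whole plane when $t$ is small. By Lemma 2, its graph in $\mathbb R^3=\mathbb C\times\mathbb R$ has no umbilics.

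Apply the inversion $p\mapsto p/|p|^2$ to this graph. The image is parametrized by
$$X_t(w)=\frac{(w,\;h)}{|w|^2+h^2}\qquad(w\in\mathbb C).$$
A point is an umbilic exactly when the surface has second-order contact there with a sphere or a plane. Inversion preserves order of contact, and it maps spheres and planes to spheres and planes. So $X_t$ has no umbilics on $\mathbb C$.

In the coordinate $z=1/w$ we have $h=1+tu_2(z)$, with $u_2$ as in Section 4, and
$$X_t=\frac{(\bar z,\;|z|^2h)}{1+|z|^2h^2}.\tag{5}$$
Hence $X_t$ extends to the sphere $\mathbb C\cup\{\infty\}$, and the extension is jointly smooth in the point and in $t\ge0$. In particular $X_t\to X_0$ in $C^\infty$ as $t\to0$.

The map $X_0$ is inverse stereographic projection onto the round sphere with centre $(0,0,\frac12)$ and radius $\frac12$. Being an embedding of positive curvature is a $C^2$-open condition. So for small $t$ the map $X_t$ is such an embedding, and its image is strictly convex by Hadamard's theorem.

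Since $u_2$ is flat at $0$, formula (5) shows that $X_t$ agrees with $X_0$ to infinite order at $w=\infty$. This point is therefore an umbilic, and for small $t>0$ it is the only one. Its index is $2$ by the Poincaré–Hopf theorem. If the surface were analytic, it would coincide with the round sphere near this point, and the umbilic would not be isolated. This proves (c). ∎

## References

1. L. Alpöge, announcement of counterexamples to the Loewner and Carathéodory conjectures in the smooth category, X post, 19 August 2026. Cited as reported in [3].
2. N. Ando, T. Fujiyama and M. Umehara, *$C^1$-umbilics with arbitrarily high indices*, Pacific J. Math. **288** (2017), 1–26.
3. N. Ando and M. Umehara, *A simple construction of smooth counterexamples to the Loewner and Carathéodory conjectures*, arXiv:2610.34036 (2026).
4. N. Ando and M. Umehara, *Umbilics of surfaces in the Lorentz–Minkowski 3-space*, Results Math. **78** (2023), Paper No. 241.
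5. L. Bates, *A weak counterexample to the Carathéodory conjecture*, Differential Geom. Appl. **15** (2001), 79–80.
6. M. Ghomi and R. Howard, *Normal curvatures of asymptotically constant graphs and Carathéodory's conjecture*, Proc. Amer. Math. Soc. **140** (2012), 4323–4335; arXiv:1101.3031.
7. H. Hamburger, *Beweis einer Carathéodoryschen Vermutung*, I, Ann. of Math. **41** (1940), 63–86; II and III, Acta Math. **73** (1941), 175–332.
8. H. Hopf, *Differential Geometry in the Large*, Lecture Notes in Math. 1000, Springer, 1983, Part II, Chapters III and IV.
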